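# Exponentially small threshold and limiting order parameter for rumor propagation on small-world networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-connectivity behavior of the transition between localization and propagation of a rumor on a small-world network, found numerically by Zanette [Phys. Rev. E **64**, 050901(R) (2001)]. With $2K$ links per site, we prove that the critical randomness is asymptotic to $1/(2\chi_K)$, where $\chi_K$ is the mean outbreak size without short-cuts, and that $\chi_K$ grows exponentially with $K$. The decay $p_c\sim K^{-2.5}$ suggested by simulations is therefore not the asymptotic law. The distribution of the final informed fraction, suitably normalized, converges to an explicit limit that depends only on $p/p_c$. The limiting order parameter has critical exponent 2.

PACS numbers: 87.23.Ge, 89.75.Hc, 05.10.-a

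Small-world networks combine the local structure of a lattice with a few random long-range links [1]. Any positive density of these links makes distances short, but a process that can stop by itself may need a definite density in order to spread. Zanette observed such a threshold in the propagation of a rumor [2,3]. His simulations [2] gave an order-parameter exponent close to 2, an outbreak-size exponent close to $3/2$ and, for $K\le10$, a critical randomness compatible with $K^{-2.5}$. Here we solve the problem in the limit of large $K$.

The model is that of Maki and Thompson [4]. Each of $N$ elements is susceptible (S), infected (I) or refractory (R), and we call I- and R-elements *informed*. At each step a random I-element contacts a random neighbor. A susceptible neighbor becomes infected. Otherwise the contact *fails*, and its initiator becomes refractory. Starting from one I-element, the process ends with $N_R$ refractory elements, and the order parameter is $r=\langle N_R/N\rangle$. The network is obtained from a ring with links $(i,i+k)$, $1\le k\le K$. Independently with probability $p$, each link is replaced by a short-cut from $i$ to a uniformly chosen site. Excluding multiple links and disconnected networks, as in Ref. [2], does not affect our results [5].

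On the complete graph, $N_R/N\to0.796\ldots$ [6]. The closest rigorous result for small worlds is due to Agliari, Pachon, Rodriguez and Tavani [7], who add short-cuts without removing links. They prove localization below one short-cut density and, above another, that a power of $N$ is reached with positive probability. Their theorem does not locate the transition or give the informed fraction. For the ring without short-cuts, Díaz Bacca, Rodriguez and Rúa-Alvarez [8] found numerically that the rumor covers the ring once $K$ is of order $\ln N$.

To state our result, start the rumor at the origin of the *chain*, that is, of $\mathbb Z$ with links between all sites at distance at most $K$. Let $\chi_K$ be the mean final number of informed sites and $L_K$ the mean position of the rightmost one. Put $\rho_K=\chi_K/2L_K$. Let $u(x)$ be the largest root in $[0,1)$ of $1-u=(1+xu/2)^{-2}$. Thus $u=0$ for $x\le1$, and
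$$u(x)=1-\frac{16}{\big(x+\sqrt{x^2+8x}\big)^2}\qquad(x>1).\tag{1}$$

**Theorem.** *(i) There is $c_*>0$ such that, for large $K$, we have $\rho_K\ge1/2$ and*
$$e^{c_*K}\le\chi_K\le8K(e^2/2)^K .$$
*As $K\to\infty$, the distances covered to the right and to the left on the chain, divided by $L_K$, converge to independent unit exponentials.*

*(ii) Let $p=p(K)$ satisfy $2\chi_Kp\to x\in[0,\infty)$, and let $u=u(x)$. For every bounded continuous $g$,*
$$\lim_{K\to\infty}\limsup_{N\to\infty}\Big|\Big\langle g\Big(\frac{N_R}{\rho_KN}\Big)\Big\rangle-(1-u)g(0)-u\,g(u)\Big|=0.\tag{2}$$

*(iii) If $x<1$, then for each large $K$ the variable $N_R$ is bounded in probability as $N\to\infty$.*

It follows that $p_c(K)=\inf\{p:\limsup_N r>0\}$ satisfies $2\chi_Kp_c\to1$, and that
$$r/\rho_K\to u(p/p_c)^2,\qquad u(x)^2\simeq\tfrac{16}{9}(x-1)^2\quad(x\downarrow1).\tag{3}$$

The value of $p_c$ has a simple heuristic explanation. An outbreak of size $n$ involves $2n-1$ contacts [7], and each follows a short-cut with probability about $p$. Given (i), one then arrives at equations of the type known for epidemics on a circle with local and global contacts [9] and for small-world percolation [10]. Those models are static and monotone. For the rumor, the outcome depends on the order of the contacts, and informing an additional site can stop other spreaders. The proof must show that these effects disappear on the scale $L_K$. We obtain the exponential law from loss of memory, as in the theory of metastability [11], and loss of memory from a regeneration of the front, an idea used for other growth models in Ref. [12].

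We work in continuous time. Each site emits arrows at rate one toward uniformly chosen neighbors, and an arrow from an I-element is a contact. Asymptotic symbols refer to $K\to\infty$. A quantity is *negligible* if it is $O(K^{-a})$ for every $a$. Put
$$m=\lceil\ln^2K\rceil,\quad T=3m^2,\quad M=2m^3,\quad D=\lceil e^{\sqrt K}\rceil .$$

Cut each short-cut into two *stubs*. A stub of the first kind, at $v$, replaces a link $(v,v+k)$. A stub of the second kind is an extra link. Sites with a stub or a missing link are *defective*. A *segment* is an interval of the chain, finite or not, with finitely many stubs, at distances at least $10D$ from each other and from its ends.

The rest of the network is replaced by an *environment*. This is any rule that does not anticipate future arrows and does the following.

- It decides whether each contact leaving the segment, through a stub or across an end, fails.
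- At times of its choice, it may inform sites within $K$ of the ends, and sites in a prescribed finite set of *seeds*.
- It eventually informs every seed.

All our estimates are uniform in the environment. A segment starts with all sites susceptible, except that Lemmas 1–3 also allow finitely many initial I-elements.

Three elementary bounds will be used. First, a time-ordered path of $n$ arrows leaves a given site within time $T$ with probability at most $(3T)^n/n!$. So, up to a negligible probability, no influence from a given set of $O(K)$ sites travels a distance $MK/4$ in time $T$. We call this *finite speed*.

Second, an I-element stops at the latest when it repeats a contact along the chain. The birthday estimate gives, whatever the past,
$$\langle\text{further contacts of a site}\rangle=O(K^{1/2}),\qquad P(\text{it uses its stub later})=O(K^{-1/2}).\tag{4}$$

Third, suppose that no site to the right of $0$ is informed or is a seed, and that $(-2K,K]$ is far from the ends and free of defects and seeds. Then
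$$P(\text{no site to the right of }0\text{ is ever informed})\ge\beta:=\tfrac14(2/e^2)^K.\tag{5}$$
Indeed, a contact from $-j$, $0\le j<K$, avoids the positive sites with probability $q_j=(K+j)/2K$. The probability in (5) is the mean product of these factors, in the process where each such contact is conditioned to avoid them. Failed contacts contribute at least $\prod_jq_j$. Successful contacts into $(-K,0]$ contribute at least $2^{-K}$. Those into $(-2K,-K]$ contribute at least $\prod_jq_j$, since $-K-j$ cannot be reached from the right of $-j$. Finally, $\prod_jq_j\ge\frac12(2/e)^K$ by comparison with an integral.

Applying (5) each time the rumor advances shows that it stops almost surely on every segment, and that $L_K\le K(\beta^{-1}-1)$. This gives the upper bound in (i).

Our first lemma takes the place of independence between distant regions.

**Lemma 1.** *Consider disjoint segments in a common process, the remainder acting as the environment of each. Let $f_j\ge0$ be a bounded function of the final state of segment $j$, including its set of used stubs. Then $\langle\prod_jf_j\rangle\le\prod_j\sup\langle f_j\rangle$, the suprema being over environments.*

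*Proof.* Let $v_j(s)$ be the supremum of $\langle f_j\rangle$ from state $s$. A move of the environment cannot increase $v_j$. A contact made in segment $j$ cannot increase it on average, however the environment answers. Contacts occur one at a time, so $\prod_jv_j$ is a supermartingale. Its final value is at least $\prod_jf_j$. ∎

Taking exponentials for $f_j$, we see that Hoeffding's inequality [13] holds for sums of bounded functions of different segments, with each mean replaced by its supremum or infimum over environments.

We next show that a well-developed outbreak is very unlikely to stop at a given place. Let $b(y)$ be the informed fraction of the $2K$ chain neighbors of $y$. It never decreases in time.

**Lemma 2.** *There are $\varepsilon,c_0>0$ such that, for large $K$ and each $y$ at distance at least $12K$ from the ends, the following holds at all times with probability at least $1-e^{-c_0K}$. If $b(y)\ge0.1$ and at most $\varepsilon K$ I-elements lie within $10K$ of $y$, then $b(y')\ge0.52$ whenever $|y'-y|\le K$.*

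*Proof.* Let $B\subset[y-9K,y+9K]$ be an interval with $|B|\le K$. Let $B^+$ be the set of sites within $K$ of $B$, and $B^-$ the set of sites outside $B$ that are within $K$ of all of $B$. Write $a(B)$ for the number of informed sites in $B$. Among its nondefective sites, let $f(B)$ count the R-elements and $c(B)$ the contacts made so far. A contact either stops its initiator or informs a new site, so $f(B)\le c(B)\le4K$.

Fix $\eta>0$. Outside an event of exponentially small probability in $K$, for all $B$ and all times,
$$|B|-a(B)\le|B|e^{-c(B^-)/2K}+\eta K,\qquad f(B)\le c(B)\frac{a(B^+)}{2K}+\eta K.\tag{6}$$
For the first inequality, each contact counted by $c(B^-)$ hits any given site of $B$ with probability $1/2K$. Apply the bounded-difference inequality [13] to the number of sites missed by the first $j=O(K)$ such contacts. For the second, each contact counted by $c(B)$ fails with conditional probability at most the current value of $a(B^+)/2K$. Apply Azuma's inequality. A union bound over $B$ and $j$ completes the argument.

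We claim that (6) implies the lemma if $\eta$ and $\varepsilon$ are small enough. Otherwise take counterexamples with $K\to\infty$ and $\eta,\varepsilon\to0$. Center them at $y$, rescale lengths and counts by $K$, and pass to weak limits. We obtain a density $0\le a(s)\le1$ and a measure of contacts, whose absolutely continuous part has density $c(s)$. Write $\bar a(s)=\frac12\int_{s-1}^{s+1}a$, and similarly for other functions. Then $b$ converges uniformly to $\bar a$. Shrinking $B$ to a point gives, almost everywhere on $(-8,8)$,
$$a\ge1-e^{-\bar c},\qquad \bar c\ge\bar a=b,\qquad bc\ge a .$$

In particular $a\ge1-e^{-b}$. Since $b(0)>0$, positivity of $b$ spreads to all of $(-8,8)$. Therefore $c\ge(1-e^{-b})/b\ge1-e^{-1}$, and $a\ge\alpha:=0.468$ on $(-7,7)$.

For $|s|<5$ and $|t|\le1$ we now have $b(s+t)\le b(s)+|t|(1-\alpha)/2$. Moreover,
$$\tfrac12\int_{-1}^1|t|\,a(s+t)\,dt\le b(s)-\frac\alpha2\le\frac{b(s)^2}{2\alpha}.$$
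Hence $\overline{ab}\le b^2[1+(1-\alpha)/4\alpha]$. The Cauchy–Schwarz inequality gives
$$\bar c\ge\overline{a/b}\ge\frac{b^2}{\overline{ab}}\ge\frac{4\alpha}{1+3\alpha}>0.778 .$$
Thus $a>0.54$ on $(-5,5)$ and $b>0.54$ on $(-4,4)$, a contradiction. ∎

The bound $0.52>1/2$ matters, because it makes further activity in the region subcritical.

**Lemma 3.** *Let $y$ be at distance at least $5mK$ from the ends. Let $\sigma$ be the first time that at least $m$ sites of $J=[y-mK,y+mK]$ are informed. Outside an event of negligible probability, $\sigma<\infty$ implies the following.*

*(a) In the final state, $b\ge0.52$ at all sites within $e^{c_0K/2}$ of $y$ and at least $12K$ from the ends.*

*(b) If there is no seed within $4mK$ of $y$, no I-element is present within $K$ of $y$ after time $\sigma+T$.*

*Proof.* While $b<0.1$ throughout $J$, each I-element of $J$ fails at rate at most $0.11$ and informs new sites of $J$ at rate at least $0.39$. Each event of these two kinds is then a failure with probability at most $0.22$. So, with probability $1-e^{-\Omega(m)}$, fewer than $m/2$ failures precede $\sigma$, and $J$ contains at least $m/2$ I-elements at time $\sigma$.

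Their number then dominates a linear birth–death process with rates $0.39$ and $0.11$. After time $m$, that process exceeds $e^{m/4}>|J|$ with probability $1-e^{-\Omega(m)}$. Hence $b\ge0.1$ somewhere in $J$ by time $\sigma+m$. Repeated use of Lemma 2 in the final state gives (a).

For (b), the nondefective sites within $4mK$ of $y$ make only $O(mK)$ contacts altogether. If more than $\varepsilon K$ I-elements stayed in this region for a time $m^2$, the number of contacts would dominate a Poisson variable of mean $(\varepsilon K-2)m^2$. Up to a negligible probability, Lemma 2 therefore gives $b\ge0.52$ throughout $Z=[y-2mK,y+2mK]$ by time $\sigma+m+m^2$.

From then on, an I-element of $Z$ fails at rate at least $0.51$ and informs sites at rate at most $0.49$. Define $\kappa>0$ by $0.49e^\kappa=0.5$, and let $\Phi$ be the sum of $e^{-\kappa|w-y|/K}$ over the I-elements $w\in Z$. Contacts from $Z$ give $\Phi$ a drift at most $-0.01\Phi$. At most $2K$ sites of $Z$ can be informed from outside, each with weight at most $e^{-\kappa(2m-1)}$.

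Adding to $\Phi$ the total weight that these sites can still bring yields a supermartingale. After a further time $m^2$, its mean is at most
$$|Z|e^{-0.01m^2}+4Ke^{-\kappa(2m-1)},$$
which is negligible. By the maximal inequality, so is the probability that $\Phi$ ever again reaches $e^{-\kappa}$. ∎

A seed *ignites* with probability $1-O(m^2/K)$, meaning that $\sigma<\infty$ for the interval $J$ centered on it. Indeed, each of its first $m$ contacts made before $\sigma$ informs a new chain neighbor, except with probability $O(m/K)$.

We now follow a single front. A *half-line* is a segment $[0,\infty)$ without seeds. Its *front* is its rightmost informed site, and $\tau_w$ is the first time that the front is at least $w$. We say that the front *reaches* $w$ if $\tau_w<\infty$. The rumor advances by steps of at most $K$, so it informs at least $m$ sites when it crosses an interval of length $2mK$. For $w\ge D$, Lemma 3 and finite speed show that the following events have negligible probability:

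(A) the front reaches $w$ but not $w+10D$;

(B) an I-element is present within $K$ of $w$ after $\tau_{w+D}$.

The *reference process* runs on the chain, starting from I-elements at $0,-K,\ldots,-(M-1)K$. Let $F(\ell)$ be the probability that its front reaches $\ell$. By Lemma 3(a), $1-F(e^{c_0K/3})$ is negligible. By (A), so is $F(\ell-D)-F(\ell)$, uniformly in $\ell$.

**Lemma 4.** *There is $\rho\ge0.51$, depending only on $K$, with the following property. Let a half-line have no defects in $[w-K,\infty)$, where $w\ge D$. Let $A\subset\{\tau_w<\infty\}$ be an event determined at time $\tau_w$. Up to negligible errors,*

*(a) $P(A,\ \tau_{w+\ell}<\infty)=P(A)F(\ell)$ for every $\ell\ge0$;*

*(b) the site $y=w+2D$ satisfies $P(A,\ y\text{ is ever informed})=\rho P(A)$ and $\langle1_A\,c(y)\rangle=2\rho P(A)$, where $c(y)$ is its total number of contacts.*

*Proof.* Put $w_j=w+j(M+1)K$ and $z_j=w_j+MK$. At time $\tau_{w_j}$ the front is a newly infected site $y_0\in[w_j,w_j+K)$. Say that attempt $j$ succeeds if the next $M$ arrows with an endpoint in $[w_j,z_j]$ are, in this order,
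$$y_0\to w_j+K,\quad w_j+K\to w_j+2K,\quad\ldots,\quad z_j-K\to z_j .$$
Its conditional probability is a constant $q\ge(5MK^2)^{-M}=e^{-O(\ln^7K)}$, independent of $j$ and of the past. An unsuccessful attempt ends at the first wrong arrow, before $\tau_{w_{j+1}}$.

If the front stops, complete the attempts with independent coins. The index $G$ of the first success is then geometric and independent of $A$. Up to a negligible probability, $z_G\le w+D$ and, by (A), this success occurs in the actual process whenever $A$ does.

Just after the success, the state on $[w_G+K,\infty)$ is the initial state of the reference process translated to $z_G$. Run that process with the same arrows on this interval, and put $y_*=z_G-MK/2$. By finite speed, the two processes agree on $[y_*-K,\infty)$ for a time $T$. Lemma 3(b), applied to each, shows that neither has an I-element within $K$ of $y_*$ afterwards. This frozen strip separates the two sides, so the processes agree to the right of $y_*$ forever, up to a negligible probability.

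Since $F(\ell)\le F(w+\ell-z_G)\le F(\ell-D)$, we obtain (a). The law of $y-z_G$ depends on $K$ only. This gives (b), with a constant $\rho$ for the probability of being informed and a constant $\nu$ for the mean number of contacts. Negligible probabilities do not affect the latter, because $c(y)\le2K+1$.

To identify $\nu$, apply this to the reference process at all sites of $B=[3D,10D]$. Each informed site of $B$ makes one failed contact and receives one successful contact. Hence $c(B)=2a(B)+O(K)$, and $\nu-2\rho$ is negligible. Lemma 3(a) gives $\rho\ge0.51$. ∎

Applied to the reference process, Lemma 4(a) shows that $F(\ell+\ell')-F(\ell)F(\ell')$ is negligible. Let $L=\min\{\ell:F(\ell)\le e^{-1}\}$. It is finite by (5), and at least $e^{c_0K/3}$. We have $F(L)\to e^{-1}$, so multiplicativity and monotonicity give
$$F(sL)\to e^{-s}\quad\text{uniformly in }s\ge0.\tag{7}$$

**Lemma 5.** *Let a half-line have a stub at $v$, and let $A\subset\{\tau_{v-2D}<\infty\}$ be determined at time $\tau_{v-2D}$. Then*
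$$P(A,\ \text{the stub is used})=P(A)\rho/K+O(K^{-3/2}).$$
*Use after $\tau_{v+D}$ has negligible probability.*

*Proof.* The last assertion is (B). Compare the process with one in which all defects beyond $v-3D$ are erased. Both can be driven by the same arrows, apart from *special* arrows of total rate $O(1/K)$. These leave $v$ and, for a stub of the first kind, the other endpoint of the removed link. They include the arrows along the stub, whose rate is $1/2K+O(K^{-2})$.

Let $\zeta$ be the first time that a special arrow leaves an I-element, or $\tau_{v+D}$ if that is earlier. The processes agree until $\zeta$. The mean time that a site spends infected equals its mean number of contacts. Lemma 4(b) thus gives $P(\zeta<\tau_{v+D})=O(1/K)$.

By (4) and (B), in the comparison process $v$ spends a mean time $O(K^{-1/2})$ infected after $\zeta$. Its mean infected time before $\zeta$, counted on $A$, is therefore $2\rho P(A)+O(K^{-1/2})$. Multiplying by the rate of the stub gives the probability that $A$ occurs and the stub is used at time $\zeta$. A later first use has probability $O(K^{-3/2})$, again by (4) and (B). ∎

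Fix a constant $W$, and suppose that a half-line has $O(K)$ stubs in $[0,WL]$. Observe it at time $\tau_D$, and at $\tau_{v-2D}$ and $\tau_{v+D}$ for each successive stub $v$. Lemma 4(a) applies between stubs, since defects ahead of the front have no effect yet. Lemma 5 and (A) apply at the stubs. The errors add up to $O(K^{-1/2})$, and we obtain
$$P(\tau_D<\infty,\ E)=P(\tau_D<\infty)\,Q(E)+o(1).\tag{8}$$
Here $E$ is any event concerning the stubs used in $[0,WL]$ and whether the front reaches one given site of this interval. Under the ideal law $Q$, the distance covered has tail $F$, and each stub passed is used independently with probability $\rho/K$.

For two disjoint half-lines, Lemma 1 bounds the probability that both fronts reach $D$, and that $E_1$ and $E_2$ occur, by $Q(E_1)Q(E_2)+o(1)$. The same holds for the complements. Consequently,
$$P(E_1\cap E_2)=Q(E_1)Q(E_2)+o(1)\tag{9}$$
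whenever both fronts reach $D$ with probability $1-o(1)$. By Lemma 3(a), this condition holds for fronts launched by seeds.

We can now prove (i). Equations (7) and (9) give two independent exponential distances on the scale $L$. Restarting (8) in the untouched half-line ahead of the front gives $P(\tau_{jL}<\infty)\le2^{-j}$ for large $K$. Hence $L_K/L\to1$. Summing Lemma 4(b) over sites gives $\chi_K/2\rho L\to1$. This proves (i). It also shows that, under the hypothesis of (ii),
$$2\rho Lp\to x/2.\tag{10}$$

We turn to the small-world network, beginning with the early stage. Fix $K$ and let $N\to\infty$. The neighborhoods of the origin, and of the far ends of any fixed number of used short-cuts, converge to independent chains with random defects. Each link is replaced by a stub with probability $p$, and each site receives a Poisson number of extra stubs with mean $Kp$. Each chain other than the first also has the stub through which the rumor entered.

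In these chains, the first contact through any stub other than the entry stub succeeds. All other contacts through stubs fail. Each local outbreak is finite by (5). The local outbreaks therefore form a Galton–Watson process with two types, according to the kind of entry stub. The probability that $N_R\le n$ converges to the corresponding probability for this process.

Stubs have density $2Kp$, so there are $O(K)$ of them in $[-WL,WL]$, and they are $20D$ apart except with negligible probability. By (10), a front uses on average $x/2+o(1)$ stubs per length $L$. Equations (7) and (9), with $W\to\infty$, show that the offspring number of every type converges to a Poisson variable of mean $x(E_1+E_2)/2$, where $E_1,E_2$ are now independent unit exponentials. Its generating function is
$$\big[1+x(1-z)/2\big]^{-2}.\tag{11}$$
By continuity of the extinction probability, the survival probability tends to $u(x)$. This proves (ii) for $x\le1$.

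The mean offspring numbers also converge, to $x$. On $[-WL,WL]$ this follows from Lemma 5, which gives $x(1-e^{-W})+o(1)$. For the remainder, note that the defects beyond $jL+2K$ are independent of the history up to $\tau_{jL}$. Equation (8) again gives $P(\tau_{jL}<\infty)\le2^{-j}$. Given this history, Lemma 5 bounds the mean number of stubs used in $[(j+1)L,(j+2)L]$ by a constant. Only the spacing of nearby stubs matters here, and badly spaced configurations contribute a negligible mean number of stubs. The remainder is thus $O(2^{-W})$. For $x<1$ the branching process is subcritical at every large $K$, which proves (iii).

It remains to find the size of a large outbreak when $x>1$. Divide the ring into windows of length $\lfloor WL\rfloor$. Call a window *regular* if it does not contain the origin and satisfies two conditions.

- Its stubs are at least $20D$ apart, and no stub of the ring is within $20D$ of its ends.
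- Each of its subintervals $I$ contains $Kp|I|\pm K^{2/3}$ stubs of each kind.

Since $KpL$ is of order $K$, Chernoff's bound shows that irregularity has negligible probability. With probability tending to one as $N\to\infty$, irregular windows and the leftover interval hold a negligible fraction of the sites and of the stubs. We condition on such a configuration of stubs, with $KpN$ stubs of each kind to leading order in $N$.

Let a set $\Sigma$ of stub-bearing sites be the seeds of a regular window. Let $Ld_\pm(y)$ be the distances from $y$ to the nearest seeds of the window on either side, infinite if there is none. Define
$$h(y)=1-(1-e^{-d_-})(1-e^{-d_+}),\qquad H=\frac1L\sum_yh(y).$$

**Lemma 6.** *Let $Y$ be the final number of informed sites in the window, and $V$ the number of used stubs outside $\Sigma$. For every environment, both $\langle Y\rangle/\rho L$ and $2\langle V\rangle/x$ lie between $H$ and $H+2$, up to an error $o(1+|\Sigma|)$.*

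*Proof.* Let $y$ either carry a stub outside $\Sigma$ or be more than $3D$ from all defects, and discard sites within $10D$ of the seeds or the ends. Only $O(KD)=o(L)$ sites are omitted. Let $E_y$ be the event that some site of $[y-2D,y+2D]$ is informed.

The site $y$ lies in a gap bounded by seeds or window ends. Until $E_y$ occurs, the two sides of $y$ evolve as if each were prolonged by a half-line of its own. We may continue these two systems separately, still informing all seeds. If the gap is bounded by two seeds, (7) and (9) give $P(E_y)=h(y)+o(1)$. Otherwise (8) gives
$$h(y)-o(1)\le P(E_y)\le h(y)+e^{-t_-}+e^{-t_+}+o(1),$$
where $Lt_\pm$ are the distances to the window ends. The two extra terms add at most $2+o(1)$ to $H$.

Suppose that the left front arrives first, an event determined at $\tau_{y-2D}$. Compare the window with the half-line that prolongs its left side, keeping any stub at $y$. They agree near $y$ until $\tau_{y+D}$, unless the right front reaches $y+2D$ earlier. Call this exception a *collision at $y$*. Without a collision, Lemma 3(b) and finite speed show that neither process changes at $y$ after $\tau_{y+D}$, up to a negligible probability. The case where the right front arrives first is symmetric.

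At a collision, the untouched interval between the fronts is nonempty and lies in $[y-2D,y+2D]$. These intervals are nested in time. In each gap, collisions therefore occur at no more than $4D+1$ sites and one stub. Their effect is $O(D)$ on $\langle Y\rangle$ and, by (4), $O(K^{-1/2})$ on $\langle V\rangle$.

Lemmas 4(b) and 5 now give, with the stated errors,
$$\frac{\langle Y\rangle}{\rho L}\simeq\frac1L\sum_yP(E_y),\qquad\langle V\rangle\simeq\frac\rho K\sum_{\text{stubs }v\notin\Sigma}P(E_v).$$
The total variation of $h$ is at most $2|\Sigma|$. Regularity thus lets us replace the sum over stubs by $2Kp$ times a sum over sites, and (10) finishes the proof. ∎

Given their positions, the stubs of the two kinds are paired uniformly at random. We reveal the pairing using two lists of independent, uniformly chosen stubs, one for each kind. When an unpaired stub is used, read the list of the opposite kind until an unpaired stub appears, and pair the two. Call the skipped entries *wasted*.

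For fixed $n_1,n_2$, call the first $n_1$ and $n_2$ entries *listed*, and define an auxiliary process. It follows the true process until a further entry would have to be read. From then on, contacts through stubs fail and have no effect at the other end. When no I-element remains, any susceptible listed sites are informed in turn. Given the lists, each regular window is a segment whose seeds are its listed sites, so Lemmas 1 and 6 apply.

Put $n=n_1+n_2$, $\lambda=nL/N$ and $\varphi(\lambda)=1-(1+\lambda)^{-2}$. The ratio $\varphi(\lambda)/\lambda$ decreases strictly from 2. Hence $x\varphi(\lambda)/2=\lambda$ has a unique positive solution, namely $\lambda_*=xu/2$, and $\varphi(\lambda_*)=u$. Fix $0<\delta<\lambda_*$, and consider $n\le n_+=\lceil(\lambda_*+\delta)N/L\rceil$.

To average $H$ over the lists, cut the window at the points of a Poisson process of rate $1/L$. Then $h(y)$ is the probability that the piece $I$ containing $y$ has a seed. Each entry falls in $I$ with probability $(|I|+o(L))/N$, so for large $N$ the piece has a seed with probability $1-e^{-\lambda|I|/L}+o(\lambda)$. Without the window ends, $|I|/L$ would be a sum of two independent unit exponentials, giving the mean $\varphi(\lambda)$. The ends change this by at most $\lambda(e^{-t_-}+e^{-t_+})$. Summing over regular windows,
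$$\Big\langle\sum H\Big\rangle=\frac NL\varphi(\lambda)+O(n/W)+o(n).$$
Changing one entry changes $\sum H$ by at most 3. It is therefore exponentially concentrated on the scale $n$ [13].

Let $V$ and $Y$ now denote the totals over the ring. Given $\eta>0$, choose $W$ and then $K$ large. Below, $c_K>0$ does not depend on $N$ or $n$. Apply Hoeffding's inequality, through Lemmas 1 and 6, to the at most $n$ regular windows with seeds. Except with probability $O(e^{-c_Kn})$,
$$V\ge\frac{xN}{2L}\varphi(\lambda)-\eta n.\tag{12}$$
Next apply it to all regular windows, and bound the irregular ones by their numbers of stubs and sites. For $\lambda\ge\lambda_*-\delta$, except with probability $O(e^{-c_KN})$,
$$V\le\frac NL\Big[\frac x2\varphi(\lambda)+\eta\Big],\qquad|Y-\rho N\varphi(\lambda)|\le\eta N.\tag{13}$$
We take $\eta$ small in terms of $x$ and $\delta$.

Suppose that the true process ends after reading exactly $n_1$ and $n_2$ entries. It then coincides with that auxiliary process. Moreover $V\le n$, since each used unlisted stub caused an entry to be read. This contradicts (12) when $\lambda\le\lambda_*-\delta$. The probability of ending with $n_0\le n\le(\lambda_*-\delta)N/L$ is therefore $O\big(\sum_{n\ge n_0}(n+1)e^{-c_Kn}\big)$, which vanishes as $n_0\to\infty$.

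Suppose instead that $n_+$ entries are read. Up to that moment, the true process agrees with one of $n_++1$ auxiliary processes. Each entry is either wasted or paired with a used stub. That stub is either unlisted, or appears later in its list and is wasted. So $V$ is at least $n_+$ minus twice the number of wasted entries.

Each entry is wasted with conditional probability $O(n_+/KpN)=O(1/K)$. Thus $V\ge(1-\eta)n_+$ with probability tending to one as $N\to\infty$. This contradicts (13), because $x\varphi(\lambda)/2<\lambda$ for $\lambda>\lambda_*$.

As $N\to\infty$ and then $n_0\to\infty$, only two cases remain. Either $n<n_0$, which has the extinction probability of the branching process and leaves $N_R$ bounded in probability. Or $|\lambda-\lambda_*|\le\delta$, in which case (13), with a union bound over the $O(N^2)$ pairs $(n_1,n_2)$, gives
$$N_R/N=\rho u+O(\delta+\eta).$$
The probability of the first case tends to $1-u$ as $K\to\infty$. Since $\delta$ and $\eta$ can be taken arbitrarily small, this proves (2) and completes the proof of the theorem. ∎

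In summary, a rumor on a regular chain travels an exponentially distributed distance whose mean grows exponentially with $K$. This accounts for the logarithmic scale found numerically in Ref. [8], and it fixes the small-world threshold:
$$(1-o(1))\frac{(2/e^2)^K}{16K}\le p_c(K)=\frac{1+o(1)}{2\chi_K}\le e^{-c_*K}.$$
No power of $K$ describes this decay. The exponent 2 measured in Ref. [2], on the other hand, is exact for the limiting curve (3). One factor $u$ is the probability of a large outbreak, and the other is the fraction of the ring that it covers. The exponent $3/2$ also appears. At $x=1$, Lagrange inversion of (11) shows that the limiting probability of exactly $n$ local outbreaks is
$$\frac1n\binom{3n-2}{n-1}\frac{4^n}{3^{3n-1}}\simeq\frac{n^{-3/2}}{\sqrt{3\pi}}.$$

These are statements about the limit $N\to\infty$ followed by $K\to\infty$, with $p/p_c$ bounded. They do not give the exponents at a fixed small $K$. We have also not proved that $K^{-1}\ln\chi_K$ converges, or that $\rho_K$ tends to the complete-graph value $0.796\ldots$, as the data of Ref. [8] suggest. Both questions concern a single front on the regular chain.

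---

[1] D. J. Watts and S. H. Strogatz, Nature **393**, 440 (1998).

[2] D. H. Zanette, Phys. Rev. E **64**, 050901(R) (2001); arXiv:cond-mat/0105596.

[3] D. H. Zanette, Phys. Rev. E **65**, 041908 (2002).

[4] D. P. Maki and M. Thompson, *Mathematical Models and Applications* (Prentice-Hall, Englewood Cliffs, 1973).

[5] For large $N$, forbidding loops and multiple links alters the construction with probability $O(K^2p)$, which is $o(1)$ here, and leaves its local limit unchanged. For $K\ge3$ and $0<p\le1/8$, the unrestricted network is connected with probability tending to one. Indeed, consider a set of $s\le N/2$ sites made of $k$ arcs, $g$ of which are followed by a gap of at least $K$ sites. It is a union of components with probability at most $e^{-Kps/2}p^{2k}(2ps/N)^{(K-1)g}$. For $g\ge1$ there are at most $\binom Ng\binom skK^k$ such sets, and the sum over $k$ and $g$ is at most $e^{-Kps/4}N(2ps/N)^{K-1}$. For $g=0$ there are at most $N\binom skK^k$, with $s\ge N/K$, and the sum over $k$ is at most $Ne^{-Kps/4}$. Both sums over $s$ vanish as $N\to\infty$.

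[6] A. Sudbury, J. Appl. Probab. **22**, 443 (1985).

[7] E. Agliari, A. Pachon, P. M. Rodriguez and F. Tavani, J. Stat. Phys. **169**, 846 (2017).

[8] A. C. Díaz Bacca, P. M. Rodriguez and C. M. Rúa-Alvarez, arXiv:2507.02141.

[9] F. Ball, D. Mollison and G. Scalia-Tomba, Ann. Appl. Probab. **7**, 46 (1997); F. Ball and P. Neal, Stoch. Process. Appl. **107**, 233 (2003).

[10] C. Moore and M. E. J. Newman, Phys. Rev. E **62**, 7059 (2000).

[11] M. Cassandro, A. Galves, E. Olivieri and M. E. Vares, J. Stat. Phys. **35**, 603 (1984).

[12] T. Kuczek, Ann. Probab. **17**, 1322 (1989); J. Bérard and A. Ramírez, arXiv:1210.6781.

[13] C. McDiarmid, in *Surveys in Combinatorics, 1989* (Cambridge University Press, Cambridge, 1989), p. 148. If changing any one of $n$ independent variables changes a function by at most $B$, the function deviates from its mean by $t$ or more with probability at most $2e^{-2t^2/nB^2}$. Hoeffding's inequality for sums follows from $\langle e^{\theta X}\rangle\le e^{\theta\langle X\rangle+\theta^2B^2/8}$ for $0\le X\le B$. Azuma's inequality is the martingale version.
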